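\documentclass{article}

\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Palatini Formalism and the Existence of Actions\\ in Kaluza-Klein Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Palatini action in $n$ dimensions ($n>2$) is reduced along the Killing vector fields of an arbitrary connected Lie group, with no constraint on the invariant Lorentz connection or on the causal character of the orbits. The reduced action yields precisely the vacuum equations for metrics on which the group acts by homotheties of one particular weight, which vanishes if and only if the group is unimodular. In four or more reduced dimensions, it is proved that the equations for any other weight follow from no smooth local covariant action, whatever its differential order and auxiliary fields. Hence such a reduction has an action if and only if it is the one selected by the Palatini formalism.
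\end{abstract}

{PACS number(s): 04.50.+h, 04.20.Fy, 04.65.+e}

\section{Introduction}

The Palatini formalism underlies the connection approach to gravity\cite{Romano} and has been combined in several ways with Kaluza-Klein theory\cite{DMHS}\cite{Aros}\cite{CCPR}\cite{Helein}. Ding, Ma, Han and Shao\cite{DMHS} recovered the Kaluza-Klein equations by reducing the 5-dimensional Palatini action along a spacelike Killing vector field. They prescribed part of the connection by hand, and they suggested an extension to higher dimensions. General invariant connections in 5 dimensions were later used in Refs.\cite{Aros} and \cite{CCPR}. For a larger isometry group, substitution into the Einstein-Hilbert action gives the correct equations when the group is unimodular, but not otherwise\cite{Hawking}\cite{SS}\cite{AF}\cite{FT}. Reductions on non-unimodular groups, and reductions twisted by the scaling (trombone) symmetry, are therefore carried out on the field equations\cite{HLW}\cite{LLP}\cite{Berg}\cite{PV}. It is commonly stated that the resulting theories have no action\cite{Berg}\cite{LS}\cite{HS}\cite{Varela}. The reasons given are that the original action does not reduce, or that the equations as written are not of Euler-Lagrange form. This leaves room for a different action, which may contain auxiliary fields or give combinations of the equations and their derivatives. Indeed, there are consistent reductions whose action is not obtained by substitution\cite{Roest}. We know of no earlier proof that excludes these possibilities.

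Let a connected Lie group $G$ act by left multiplication on $M=S\times G$, where $S$ is an open subset of $\mathbb R^d$ with coordinates $x^m$ and $\dim M=n>2$. Denote the left-invariant vector fields by $T_\alpha$, with $[T_\alpha,T_\beta]=f_{\alpha\beta}{}^\gamma T_\gamma$, and the dual 1-forms by $\theta^\alpha$. A tensor field on $M$ is invariant if its components in the basis $(\partial_m,T_\alpha)$ depend only on $x$. Given a homomorphism $\sigma:G\to\mathbb R_+$, consider the Lorentzian metrics
\begin{equation}
g_{ab}=\sigma^2\bar g_{ab},\qquad \bar g_{ab}\ \text{invariant}.\label{ansatz}
\end{equation}
These are the metrics on which $G$ acts by homotheties of weight $\sigma$, and $\sigma=1$ is the Killing reduction. We write $u$ for the components of $\bar g_{ab}$, regarded as tensor fields on $S$. For spacelike orbits they amount to a metric, gauge fields and scalars. The Ricci tensor of $g_{ab}$ is invariant, so $R_{ab}=0$ is a system on $S$, which we denote by $\mathcal E_\sigma[u]=0$. We also put
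\begin{equation}
\Delta(q)=\det{\rm Ad}_q,\quad f_\alpha=T_\alpha\ln\Delta=f_{\alpha\beta}{}^\beta,\quad
c_\alpha=T_\alpha\ln\sigma,\quad \tau_\alpha=(n-2)c_\alpha-f_\alpha .\label{tau}
\end{equation}
The group is unimodular when $\Delta=1$.

We must say what it means for a system $\mathcal E[u]=0$ to have an action. A \emph{local expression} is a smooth function of the fields and finitely many of their derivatives. We call it \emph{covariant} if it commutes with the orientation-preserving affine maps of the $x^m$, which is weaker than general covariance. It \emph{vanishes modulo} $\mathcal E$ if it is a finite linear combination of the components of $\mathcal E$ and their derivatives, with local expressions as coefficients. Consider a local Lagrangian for finitely many real tensor fields or tensor densities $\phi$ on $S$, with covariant Euler-Lagrange expressions $\mathcal F[\phi]$. It gives an \emph{action for} $\mathcal E=0$ if there are covariant local expressions $\phi=\Psi[u]$ and $u=\Pi[\phi]$ such that
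\begin{equation}
\begin{array}{ll}
\mathcal F[\Psi[u]]\ \text{ and }\ \Pi[\Psi[u]]-u & \text{vanish modulo }\mathcal E,\\[2pt]
\mathcal E[\Pi[\phi]]\ \text{ and }\ \Psi[\Pi[\phi]]-\phi & \text{vanish modulo }\mathcal F.
\end{array}\label{equiv}
\end{equation}
This allows auxiliary fields, field redefinitions containing derivatives, and multipliers that are differential operators of any order. Expressions in $u$ need only be defined for spacelike orbits, and those in $\phi$ near the range of $\Psi$. A Lorentz-invariant action for bases and connections is included by writing it in terms of the metric and the contorsion.

We will establish the following two statements.

\medskip\noindent
{\bf (A)} \emph{For every $G$, the Killing reduction of the Palatini action, with all invariant bases and connections admitted, is an action for $\mathcal E_\sigma=0$ with $\sigma=\Delta^{1/(n-2)}$.}

\medskip\noindent
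{\bf (B)} \emph{If $d\geq4$ and $\sigma\neq\Delta^{1/(n-2)}$, there is no action for $\mathcal E_\sigma=0$.}

\medskip\noindent
The unimodular case of (A) is an instance of the principle of symmetric criticality\cite{AF}\cite{FT}. Compensating the trace $f_\alpha$ by a scaling is also an existing idea, met in self-similar cosmology\cite{Eardley} and in twisted reductions of supergravity\cite{DPP}\cite{HS}. What (A) adds is that the Palatini action supplies the compensation by itself. Our main result is (B). We first derive (A), and then show that the assumptions of Ref.\cite{DMHS} are among the field equations. Next we construct a formal solution of $\mathcal E_\sigma=0$ near a null hypersurface. Finally we prove (B) from the Frobenius exponents of gravitational waves on this solution, and extend the results to coset spaces and to certain supergravities.

\section{Reduced Palatini action in $n$ dimensions}

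In this section we prove (A). For bases $(e_\mu)^a$ and a Lorentz connection $\omega_a^{\ \mu\nu}$ with curvature $\Omega_{ab}^{\ \ \mu\nu}$, the Palatini action is
\begin{equation}
S_p=\int_M\mathbf L[e,\omega]=\int_M e\,(e_\mu)^a(e_\nu)^b\,\Omega_{ab}^{\ \ \mu\nu}.
\end{equation}
We use the following standard facts, valid for $n>2$\cite{Romano}\cite{DMHS}. Let $C$ be the difference between $\omega$ and the torsion-free connection of the bases. The variational derivative with respect to $\omega$ is an invertible linear function of $C$. The one with respect to the bases is the Einstein tensor, up to an invertible factor and terms that vanish modulo $C$.

The most general invariant fields are
\begin{equation}
e_\mu=E_\mu^m(x)\,\partial_m+E_\mu^\alpha(x)\,T_\alpha,\qquad
\omega=\omega_m(x)\,dx^m+\Phi_\alpha(x)\,\theta^\alpha,
\end{equation}
where $E$ is any invertible $n\times n$ matrix and $\omega_m$, $\Phi_\alpha$ lie in the $n$-dimensional Lorentz algebra. From $d\theta^\gamma=-\frac12f_{\alpha\beta}{}^\gamma\theta^\alpha\wedge\theta^\beta$ one finds
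\begin{align*}
\Omega_{ml}&=2\partial_{[m}\omega_{l]}+[\omega_m,\omega_l],\\
\Omega_{m\alpha}&=\partial_m\Phi_\alpha+[\omega_m,\Phi_\alpha],\\
\Omega_{\alpha\beta}&=[\Phi_\alpha,\Phi_\beta]-f_{\alpha\beta}{}^\gamma\Phi_\gamma .
\end{align*}
The Killing reduction of $S_p$ is therefore $\hat S_p=\int_S\hat L\,d^dx$, with
\begin{equation}
\hat L=|\det E|^{-1}\big(E_\mu^mE_\nu^l\,\Omega_{ml}^{\ \ \mu\nu}
+2E_\mu^mE_\nu^\alpha\,\Omega_{m\alpha}^{\ \ \mu\nu}
+E_\mu^\alpha E_\nu^\beta\,\Omega_{\alpha\beta}^{\ \ \mu\nu}\big).\label{Lhat}
\end{equation}

To find its field equations, let $\bar g_{ab}$ be the metric of the bases $e_\mu$, and take $\sigma=\Delta^{1/(n-2)}$. The bases $\sigma^{-1}e_\mu$ are orthonormal for the metric (\ref{ansatz}). Since $\mathbf L$ contains no derivative of the bases, one has
\begin{equation}
\mathbf L[\sigma^{-1}e,\omega]=\sigma^{n-2}\,\mathbf L[e,\omega]=\hat L\,\varepsilon,\qquad
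\varepsilon\equiv\Delta\,d^dx\wedge\theta^1\wedge\cdots\wedge\theta^{n-d}.\label{rescale}
\end{equation}
The Lie derivative along $T_\alpha$ multiplies $\Delta$ by $f_\alpha$ and $\theta^1\wedge\cdots\wedge\theta^{n-d}$ by $-f_\alpha$. Hence
\begin{equation}
\mathcal L_{T_\alpha}\varepsilon=0.\label{haar}
\end{equation}
For an arbitrary variation on $M$, the first variation formula reads
\begin{equation}
\delta\mathbf L[\sigma^{-1}e,\omega]=\big(\mathcal G^\mu_a\,\delta(e_\mu)^a+\mathcal S^a_{\mu\nu}\,\delta\omega_a^{\ \mu\nu}\big)\varepsilon+\mathcal L_\Xi\,\varepsilon,\label{var}
\end{equation}
where $\Xi^a=2|\det E|^{-1}(e_\mu)^a(e_\nu)^b\delta\omega_b^{\ \mu\nu}$. Here $\mathcal G=0$ and $\mathcal S=0$ are the $n$-dimensional Palatini equations for $(\sigma^{-1}e,\omega)$. Both $\mathcal G$ and $\mathcal S$ are invariant, because $G$ rescales $\mathbf L$ and $\varepsilon$ by the same constant. If the variation is invariant, so is $\Xi$, and Eq. (\ref{haar}) gives $\mathcal L_\Xi\varepsilon=(\partial_m\Xi^m)\varepsilon$. Thus
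\begin{equation}
\delta\hat L=\mathcal G^\mu_a\,\delta(e_\mu)^a+\mathcal S^a_{\mu\nu}\,\delta\omega_a^{\ \mu\nu}+\partial_m\Xi^m .
\end{equation}
Invariant variations take arbitrary values at any given point. So the Euler-Lagrange expressions of $\hat L$ are all the components of $\mathcal G$ and $\mathcal S$, and their vanishing is equivalent to
\begin{displaymath}
C=0,\qquad R_{ab}[\sigma^2\bar g]=0,
\end{displaymath}
where $C$ refers to the bases $\sigma^{-1}e_\mu$. By local Lorentz invariance, $\hat L$ is a covariant local expression in $\phi=(u,C)$, with $C$ regarded as an invariant tensor $C_a{}^b{}_c$. Conditions (\ref{equiv}) hold with $\Psi[u]=(u,0)$ and $\Pi[u,C]=u$. This proves (A). The metric induced on the orbits was never used, so they may be spacelike, timelike or null, or change type.

For a non-unimodular group, the Palatini and Einstein-Hilbert actions have different Killing reductions. To see the difference, set $C=0$ in Eq. (\ref{rescale}) and use
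\begin{displaymath}
\sigma^2R=\bar R-2(n-1)\bar\Box\ln\sigma-(n-1)(n-2)\,\bar g^{\alpha\beta}c_\alpha c_\beta .
\end{displaymath}
Up to a divergence on $S$, $\sqrt{|\bar g|}\,\bar\Box\ln\sigma$ equals $-\sqrt{|\bar g|}\,\bar g^{\alpha\beta}f_\alpha c_\beta$. With $c_\alpha=f_\alpha/(n-2)$ this gives
\begin{equation}
\hat S_p\big|_{C=0}=\int_Sd^dx\,\sqrt{|\bar g|}\,\Big(\bar R+\frac{n-1}{n-2}\,\bar g^{\alpha\beta}f_\alpha f_\beta\Big).
\end{equation}
As an example with $d=1$, take $\theta^\alpha=(dz,e^{-z}dz^1,\dots,e^{-z}dz^{n-2})$, for which $\Delta^{1/(n-2)}=e^z$. The static metric $\bar g=-dt^2+\sum_\alpha(\theta^\alpha)^2$ is not Ricci flat. It nevertheless extremizes $\hat S_p$, since $e^{2z}\bar g$ is flat.

\section{Unconstrained connection in 5-dimensional Kaluza-Klein theory}

We now take $n=5$ and $G=\mathbb R$, generated by $\xi=\partial_z$. Where $\lambda\equiv\xi^a\xi_a>0$, a local Lorentz transformation brings the dual bases to the form $e^i=\hat e^i$ ($i=0,\dots,3$) and $e^4=\lambda^{\frac12}(dz+A)$, with $\hat e^i$ and $A$ on $S$. The general invariant connection is\cite{CCPR}
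\begin{equation}
\omega^{ij}=\hat\omega^{ij}+P^{ij}e^4,\qquad \omega^4{}_i=Q_{ij}\hat e^j+U_i\,e^4,
\end{equation}
where $P_{ij}=P_{[ij]}$, $Q_{ij}$ and $U_i$ are arbitrary fields on $S$. Let $F=dA$, and let $\tilde D_a$ and $\hat\Omega$ be the derivative and the scalar curvature of $\hat\omega$. Using $de^4=\frac12\lambda^{-1}d\lambda\wedge e^4+\lambda^{\frac12}F$, one gets
\begin{align*}
\Omega^{ij}(e_i,e_j)&=\hat\Omega+\lambda^{\frac12}P^{ij}F_{ij}+Q_{ij}Q^{ji}-(Q^i{}_i)^2,\\
\Omega^{4i}(e_4,e_i)&=-\lambda^{-\frac12}(\hat e_i)^a\tilde D_a(\lambda^{\frac12}U^i)-P^{ij}Q_{ij}.
\end{align*}
The reduced action then takes the form
\begin{align}
\hat S_p=\int_S\hat e\,\Big[&\lambda^{\frac12}\big(\hat\Omega+P^{ij}(\lambda^{\frac12}F_{ij}-2Q_{ij})+Q_{ij}Q^{ji}-(Q^i{}_i)^2\big)\nonumber\\
&-2(\hat e_i)^a\tilde D_a(\lambda^{\frac12}U^i)\Big].\label{S5}
\end{align}
By Sec.~2, its connection equations say that $\omega$ is torsion free. That is, $\hat\omega$ is torsion free and
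\begin{equation}
Q_{ij}=-P_{ij}=\tfrac12\lambda^{\frac12}F_{ij},\qquad U_i=\tfrac12\lambda^{-1}(\hat e_i)^a\partial_a\lambda.\label{PQU}
\end{equation}
These are the relations assumed in Ref.\cite{DMHS}, and inserting them into Eq. (\ref{S5}) gives the action found there. Unlike Eq. (\ref{S5}), the Lagrangian (\ref{Lhat}) stays regular where $\lambda\leq0$.

\section{Formal solutions near a null hypersurface}

From now on $d\geq4$ and $\sigma\neq\Delta^{1/(n-2)}$, so that $\tau_\alpha\neq0$. In this section we construct the background needed for (B). The construction follows the expansions used for Killing horizons\cite{Moncrief}, although our hypersurface has nonzero expansion.

Let $p=d-2$, and call the coordinates on $S$ $(v,r,y^1,\dots,y^p)$. For a Lie algebra element $X=X^\alpha T_\alpha$ and a real number $\zeta$, define
\begin{equation}
c=c_\alpha X^\alpha,\quad \tau=\tau_\alpha X^\alpha,\quad \kappa=1-2c,\quad
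B=c\,\mathbf 1_{n-2}+{\rm diag}(\zeta\mathbf 1_p,\,-\ad_X).
\end{equation}
Let $B_s$ and $B_a$ be the symmetric and antisymmetric parts of $B$. By Eq. (\ref{tau}),
\begin{equation}
\tr B=p\zeta+\tau.\label{trB}
\end{equation}
We choose $X$ and $\zeta$ so that
\begin{equation}
\tr (B_s^2)=\tr B>0,\qquad \det\big(B^T+(\tr B-c)\mathbf 1\big)\neq0,\qquad 0<|\tau|<\kappa.\label{choice}
\end{equation}
This is always possible. At $X=0$ the first equation reads $p\zeta^2=p\zeta$ and has the simple root $\zeta=1$, which continues to a root $\zeta(X)$ for small $X$. At $X=0$ and $\zeta=1$ one also has $\tr B=p$, $\kappa=1$ and a positive determinant. So any sufficiently small $X$ with $\tau\neq0$ will do.

Let $\Gamma$ be the group of affine maps generated by the Euclidean motions of $y$ and by
\begin{equation}
\varphi_t:(v,r,y)\mapsto(v+t,\,r,\,e^{-\zeta t}y).
\end{equation}
We will show that \emph{on some slab $|r|<r_0$ there is a smooth $\Gamma$-invariant field $u_0$, with spacelike orbits, such that $\mathcal E_\sigma[u_0]$ vanishes to infinite order at $r=0$.}

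For $q\in G$, replace $(v,r,q)$ by the coordinates
\begin{displaymath}
V=e^v,\qquad \rho=\sigma(q)^2e^{-v}r,\qquad z=q\exp(-vX),
\end{displaymath}
and introduce the 1-forms
\begin{align}
\epsilon^-&=\sigma V^{-1}dV=\sigma\,dv,\nonumber\\
\epsilon^+&=\sigma^{-1}Vd\rho=\sigma\,(dr-r\,dv+2r\,c_\alpha\theta^\alpha),\label{coframe}\\
\epsilon^I&=\sigma\,\big(e^{\zeta v}dy^i,\ \theta^\alpha-X^\alpha dv\big),\qquad I=1,\dots,n-2.\nonumber
\end{align}
Each is $\sigma$ times a form invariant under $G$ and $\varphi_t$. Since $\theta-Xdv=e^{-v\ad_X}z^{-1}dz$ and $\sigma(q)=\sigma(z)e^{cv}$, the $\epsilon^I$ are combinations of $dy$ and $dz$ with coefficients independent of $\rho$. With $\partial_V$ denoting the Lie derivative at fixed $(\rho,y,z)$, one has
\begin{equation}
V\partial_V\sigma=c\,\sigma,\qquad V\partial_Vr=\kappa\,r,\qquad V\partial_V\epsilon^I=B^I{}_J\,\epsilon^J.\label{dV}
\end{equation}

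We look for a metric
\begin{equation}
g=2\epsilon^+\epsilon^-+W(r)(\epsilon^-)^2+2b_I(r)\,\epsilon^-\epsilon^I+\gamma_{IJ}(r)\,\epsilon^I\epsilon^J\label{metric}
\end{equation}
with $O(p)$-invariant Taylor series
\begin{displaymath}
W=\sum_{j\geq2}W_jr^j,\qquad b=\sum_{j\geq1}b_jr^j,\qquad \gamma=\mathbf 1+\sum_{j\geq1}\gamma_jr^j .
\end{displaymath}
It is of the form (\ref{ansatz}), it is $\Gamma$-invariant, and the orbits are spacelike for small $r$. By symmetry, the components of $\sigma^2R_{ab}$ in the basis (\ref{coframe}) are $O(p)$-invariant and depend on $r$ alone. Each step below is therefore a problem in finite-dimensional linear algebra.

Since $2\epsilon^+\epsilon^-=2\,dV d\rho$, the metric (\ref{metric}) is in Gaussian null form about the hypersurface $N=\{\rho=0\}$, with $V$ an affine parameter. Let $g_{IJ}$ be the metric induced on the surfaces of constant $V$ and $\rho$, with derivative $D_I$ and Ricci tensor $\check R_{IJ}$. On $N$ put
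\begin{displaymath}
K_{IJ}=\tfrac12\partial_Vg_{IJ},\qquad \Theta=\tr K,\qquad Y_{IJ}=\tfrac12\partial_\rho g_{IJ},\qquad \beta_I=\partial_\rho g_{VI}.
\end{displaymath}
The tangential components of the Ricci tensor on $N$ are given by the standard formulas\cite{MI}\cite{HIW}
\begin{align}
R_{VV}={}&-\partial_V\Theta-K_{IJ}K^{IJ},\label{RVV}\\
R_{VI}={}&-\tfrac12(\partial_V+\Theta)\beta_I+D^JK_{IJ}-D_I\Theta,\label{RVI}\\
R_{IJ}={}&-2\partial_VY_{IJ}+2(KY+YK)_{IJ}-\Theta Y_{IJ}-(\tr Y)K_{IJ}\nonumber\\
&+\check R_{IJ}+D_{(I}\beta_{J)}-\tfrac12\beta_I\beta_J.\label{RIJ}
\end{align}
One also has $\nabla^a\rho=(\partial_V)^a+O(\rho)$, $\nabla^a\rho\nabla_a\rho=O(\rho^2)$ and $\Box\rho=\Theta+O(\rho)$. Hence, for any smooth tensor field $k$ and any number $s$,
\begin{equation}
\Box(\rho^sk)=s\rho^{s-1}(2\nabla_Vk+\Theta k)+O(\rho^s),\label{box}
\end{equation}
where $O(\rho^s)$ means $\rho^s$ times a smooth field.

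We first make Eqs. (\ref{RVV})--(\ref{RIJ}) vanish. In the basis $\epsilon^I$,
\begin{displaymath}
K=V^{-1}B_s,\qquad \beta=\sigma^{-1}b_1,\qquad Y=\tfrac12V\sigma^{-2}\gamma_1 .
\end{displaymath}
Then $R_{VV}=V^{-2}\big(\tr B-\tr (B_s^2)\big)$, which is zero by Eq. (\ref{choice}). By Eq. (\ref{dV}), $R_{VI}=0$ prescribes the value of $\big(B^T+(\tr B-c)\mathbf 1\big)b_1$, and so determines $b_1$. The first line of Eq. (\ref{RIJ}) equals $-\sigma^{-2}\mathcal T_1\gamma_1$, where for symmetric matrices $h$ we define
\begin{equation}
\mathcal T_jh=\big(j\kappa+\tfrac12\tr B\big)h+[h,B_a]+\tfrac12(\tr h)B_s .
\end{equation}
This map satisfies
\begin{align*}
\tr(\mathcal T_jh)&=(j\kappa+\tr B)\tr h,\\
\tr(h\,\mathcal T_jh)&=\big(j\kappa+\tfrac12\tr B\big)\tr (h^2)\quad\text{if }\tr h=0 .
\end{align*}
Since $\kappa$ and $\tr B$ are positive, $\mathcal T_j$ is invertible for all $j\geq1$ and preserves the trace-free matrices. It also commutes with $O(p)$. So $R_{IJ}=0$ determines $\gamma_1$.

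Now let $j\geq2$. Suppose the coefficients of order less than $j$ have been chosen so that
\begin{equation}
R_{\rho a}=O(\rho^{j-2}),\qquad R_{VV},\ R_{VI},\ R_{IJ}=O(\rho^{j-1}).\label{hyp}
\end{equation}
We have just arranged this for $j=2$. The coefficients $W_j$, $b_j$, $\gamma_j$ add to the metric a term $\delta g_{ab}=\rho^jk_{ab}$ with $k_{\rho a}=0$. Terms nonlinear in $\delta g$ change the Ricci tensor by $O(\rho^{2j-2})$, and $2j-2\geq j$. Thus
\begin{equation}
2\,\delta R_{ab}=2\nabla_{(a}\nabla^c\delta g_{b)c}-\Box\,\delta g_{ab}-\nabla_a\nabla_b\,\delta g^c{}_c+O(\rho^j).\label{dR}
\end{equation}
At order $\rho^{j-2}$ the only changes are
\begin{displaymath}
\big(\delta R_{\rho V},\ \delta R_{\rho I},\ \delta R_{\rho\rho}\big)
=\tfrac12j(j-1)\rho^{j-2}\,\big(k_{VV},\ k_{VI},\ -k^I{}_I\big).
\end{displaymath}
We can therefore choose $W_j$, $b_j$ and $\tr\gamma_j$ so that $R_{ab}=\rho^{j-1}\mathcal R_{ab}+O(\rho^j)$ for all components. At order $\rho^{j-2}$, the contracted Bianchi identity gives $\mathcal R_{Vb}=\frac12g_{Vb}\mathcal R^c{}_c$ on $N$. Taking $b=V,I,\rho$ in turn, one obtains
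\begin{equation}
\mathcal R_{VV}=0,\qquad \mathcal R_{VI}=0,\qquad \mathcal R^I{}_I=0.\label{bianchi}
\end{equation}

The trace-free part $h$ of $\gamma_j$ is still free, and Eq. (\ref{bianchi}) holds for every choice of it. Its contribution to $\delta g$ has divergence $O(\rho^j)$ and trace $O(\rho^{j+1})$. So only the $\Box$ term of Eq. (\ref{dR}) affects $\mathcal R_{IJ}$. Using Eqs. (\ref{dV}) and (\ref{box}), with $(\nabla_Vk)_{IJ}=(\partial_Vk-Kk-kK)_{IJ}$ on $N$, one finds
\begin{equation}
\delta R_{IJ}=-j\,\sigma^{-2}r^{j-1}(\mathcal T_jh)_{IJ}+O(\rho^j).
\end{equation}
As $\mathcal R_{IJ}$ is trace free, a unique $h$ cancels it. Then Eq. (\ref{hyp}) holds with $j+1$ in place of $j$, and the induction determines all the coefficients. By Borel's lemma they are the Taylor coefficients of smooth $O(p)$-invariant functions $W$, $b$, $\gamma$. This gives the required $u_0$. Convergence of the series will not be needed.

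\section{Non-existence of other actions in Kaluza-Klein theory}

We now prove (B). Suppose that $\mathcal E_\sigma=0$ has an action, and put $\phi_0=\Psi[u_0]$. A prime will denote linearization at $u_0$ or $\phi_0$. As usual in the inverse problem of the calculus of variations\cite{Olver}\cite{Khavkine}, we rely on the Helmholtz condition that $\mathcal F'$ is formally self-adjoint. The task is to find a consequence of it which survives every equivalence (\ref{equiv}).

For $s\in\mathbb C$, consider perturbations given by formal series
\begin{equation}
\sum_{j\geq j_0}a_j(v,y)\,r^{s+j},\qquad j_0\in\mathbb Z,\label{series}
\end{equation}
with smooth complex coefficients. A linear differential operator acts on them through the Taylor series of its coefficients at $r=0$. If a local expression vanishes modulo $\mathcal E_\sigma$, its linearization annihilates the formal solutions of $\mathcal E_\sigma'\,\delta u=0$, because $\mathcal E_\sigma[u_0]$ has zero Taylor series. By the first line of Eq. (\ref{equiv}), $\mathcal F[\phi_0]$ and $\Pi[\phi_0]-u_0$ also have zero Taylor series, so the same argument applies to the second line. It follows that $\Psi'$ and $\Pi'$ are mutually inverse maps between the solutions of $\mathcal E_\sigma'\,\delta u=0$ and of $\mathcal F'\delta\phi=0$ of the form (\ref{series}).

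Let $J$ generate the rotations of the $(y^1,y^2)$ plane. It is here that $d\geq4$ is needed. We call a nonzero series (\ref{series}) a \emph{mode of exponent} $s\in\mathbb C/\mathbb Z$ if its components are independent of $y$ and it is an eigenvector with
\begin{equation}
J^2=-4,\qquad \varphi_t^*=e^{-p\zeta t/2}.\label{mode}
\end{equation}
By covariance, $\Psi'$ and $\Pi'$ commute with $J$, with $\varphi_t^*$ and with translations of $y$. Hence the modes solving the two linearized systems have the same set of exponents, which we call $\Sigma\subset\mathbb C/\mathbb Z$. We will show that
\begin{equation}
\Sigma=\Big\{0,\,-\frac{\tau}{2\kappa}\Big\}\qquad\text{and}\qquad\Sigma=-\Sigma.\label{Sigma}
\end{equation}

Both parts use the method of Frobenius. Let $\mathbb C((r))$ be the field of formal Laurent series, and $\mathcal D$ the ring of ordinary differential operators over it. A nonzero $\mathcal A\in\mathcal D$ can be written as
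\begin{equation}
\mathcal A=\sum_{l\geq l_0}r^l\,\pi_l(r\partial_r),\label{A}
\end{equation}
with polynomials $\pi_l$ and $\pi_{l_0}\neq0$. It annihilates a nonzero element of $r^s\mathbb C((r))$ if and only if $\pi_{l_0}$ has a root in $s+\mathbb Z$. Indeed, the lowest power in a solution must be such a root. Conversely, if one starts from the root in $s+\mathbb Z$ with the largest real part, the recursion for the higher coefficients is never obstructed. This does not require the singular point to be regular.

To compute $\Sigma$, note that the $O(p)$-invariant metric (\ref{metric}) is a warped product $g_\perp+\ell^2\delta_{ij}dy^idy^j$. The fields $u$ are scalars, 1-forms and a symmetric tensor on $S$. Their only components with $J^2=-4$ are the trace-free ones in the $(y^1,y^2)$ plane. A mode therefore has the form
\begin{displaymath}
\delta g=\ell^2\psi_{ij}\,dy^idy^j,\qquad \psi_{ij}=e^{-p\zeta v/2}\chi_{ij}(r),
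\end{displaymath}
where $\chi$ is a symmetric trace-free $2\times2$ matrix. For any metric $g_\perp+\mathsf m_{ij}dy^idy^j$ independent of $y$, one has
\begin{displaymath}
R^i{}_j=-\frac1{2\sqrt{|g|}}\,\partial_a\Big(\sqrt{|g|}\,g^{ab}\,(\mathsf m^{-1}\partial_b\mathsf m)^i{}_j\Big).
\end{displaymath}
To first order our perturbation leaves $\sqrt{|g|}$ unchanged and adds $\partial_b\psi$ to $\mathsf m^{-1}\partial_b\mathsf m$. The remaining components of $\delta R_{ab}$ vanish, since $\mathcal E'_\sigma$ commutes with $J$. So the linearized equations say exactly that each entry of $\psi$ obeys the scalar wave equation on $M$. By symmetry this is an ordinary differential equation for $\chi$.

Write $e^{-p\zeta v/2}r^s=\rho^sk$. Then $V\partial_Vk=(\kappa s-\frac12p\zeta)k$ by Eq. (\ref{dV}), and Eqs. (\ref{trB}) and (\ref{box}) give
\begin{equation}
\sigma^2e^{p\zeta v/2}\,\Box\big(e^{-p\zeta v/2}r^s\big)=s\,(2\kappa s+\tau)\,r^{s-1}+O(r^s).
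\end{equation}
The roots are $0$ and $-\tau/2\kappa$, which proves the first part of Eq. (\ref{Sigma}).

For the second part, consider $\mathcal F'$. Its coefficients are independent of $y$, and it stays self-adjoint when the $y$-derivatives are dropped. It then commutes with $J$, which acts on the components by a real antisymmetric matrix. Hence it restricts to a self-adjoint square matrix of operators on the eigenspace $J^2=-4$. Choose orthonormal components $\delta\phi^A$ in this eigenspace with definite weights $w_A$ under dilations of $y$. Since $\mathcal F_A\delta\phi^A$ is a scalar density,
\begin{align*}
(\varphi_t^*\delta\phi)^A(v,r)&=e^{-w_A\zeta t}\,\delta\phi^A(v+t,r),\\
(\varphi_t^*\delta\mathcal F)_A(v,r)&=e^{(w_A-p)\zeta t}\,\delta\mathcal F_A(v+t,r).
\end{align*}
Covariance under $\varphi_t$ now says that the self-adjoint operator
\begin{displaymath}
e^{(w_A-p/2)\zeta v}\circ\mathcal F'_{AB}\circ e^{(w_B-p/2)\zeta v}
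\end{displaymath}
has coefficients independent of $v$. By Eq. (\ref{mode}), modes have the form $\delta\phi^A=e^{(w_A-p/2)\zeta v}\chi^A(r)$. After the $v$-derivatives are dropped, their equation is
\begin{equation}
\mathcal H\chi=0,\qquad \mathcal H^T=\mathcal H.\label{H}
\end{equation}
Here $\mathcal H$ is a square matrix over $\mathcal D$, and $T$ denotes the formal transpose, without complex conjugation.

The ring $\mathcal D$ admits division with remainder on either side. Over such a ring, row and column operations bring any matrix to diagonal form\cite{Jacobson}. So there are invertible matrices $Z_1$, $Z_2$ over $\mathcal D$ with
\begin{equation}
Z_1\mathcal HZ_2={\rm diag}(\mathcal A_1,\mathcal A_2,\dots),\qquad
Z_2^T\mathcal HZ_1^T={\rm diag}(\mathcal A_1^T,\mathcal A_2^T,\dots),\label{diag}
\end{equation}
where the second equation is the transpose of the first. Invertible matrices act bijectively on vectors with entries in $r^s\mathbb C((r))$. If $s\in\Sigma$, some $\mathcal A_i$ therefore has a nonzero solution in $r^s\mathbb C((r))$. The transpose of Eq. (\ref{A}) is
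\begin{displaymath}
\mathcal A^T=\sum_{l\geq l_0}r^l\,\pi_l(-r\partial_r-l-1),
\end{displaymath}
and the roots of its lowest polynomial are the negatives of those of $\pi_{l_0}$, modulo integers. Thus $\mathcal A_i^T$ has a nonzero solution in $r^{-s}\mathbb C((r))$. This holds trivially if $\mathcal A_i=0$. The second of Eqs. (\ref{diag}) then gives $-s\in\Sigma$, which completes the proof of Eq. (\ref{Sigma}).

The two parts of Eq. (\ref{Sigma}) together require $\tau/\kappa$ to be an integer. But $0<|\tau|<\kappa$ by Eq. (\ref{choice}). This contradiction proves (B).

Both results extend to $M=S\times G/H$ with $H$ compact, on which $\sigma$ and $\Delta$ are still well defined. Choose an $H$-invariant complement $\mathfrak m$ to the Lie algebra $\mathfrak h$ of $H$, with an invariant inner product. Let $\theta^\alpha$ be the orthonormal $\mathfrak m$-components of $q^{-1}dq$, defined up to rotations by $H$. An $H$-fixed $X\in\mathfrak m$ generates right translations of $G/H$. Since it commutes with $\mathfrak h$, the map induced by $\ad_X$ on $\mathfrak m$ has the same trace as $\ad_X$. For (A), use the invariant tensors $(\bar g,C)$ as variables. At each $x$ the vertical part of $\Xi$ is generated by such an $X$, so it again drops out of Eq. (\ref{var}). The variational derivatives are $H$-invariant, and averaging over $H$ shows that invariant variations detect all of them. For (B), averaging gives an $H$-fixed $X\in\mathfrak m$ with $\tau\neq0$, because $\tau_\alpha$ is Ad-invariant and vanishes on $\mathfrak h$. Then $B$ commutes with $H$, and the proof goes through with $O(p)\times H$-invariant coefficients in Eq. (\ref{metric}).

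Statement (B) also survives the addition of scalars and differential forms on $S$, provided the enlarged covariant system reduces to $\mathcal E_\sigma=0$ when they are set to zero. One keeps the same background. The added fields have no components with $J^2=-4$, so $\Sigma$ is unchanged. This applies to reductions of the bosonic equations of 11-dimensional supergravity, with the 3-form equal to $\sigma^3$ times an invariant form. In particular, there is no action for the bosonic sector of the massive IIA theory of Refs.\cite{HLW} and \cite{LLP}, where $G=\mathbb R$ and $\sigma\neq1$. Nor is there one for the bosonic sectors of the 8-dimensional class B theories of Ref.\cite{Berg}, where $\sigma=1$ and $\Delta\neq1$.

To summarize, in $d\geq4$ dimensions the vacuum equations reduced by a group of homotheties have an action if and only if $\sigma^{n-2}=\Delta$. In that case the action is the Killing reduction (\ref{Lhat}) of the Palatini action, with every component of the connection independent. A Killing reduction of the equations thus has an action exactly when the group is unimodular. In 5 dimensions the assumptions of Ref.\cite{DMHS} on the connection can be dropped, whereas the Killing vector field cannot be replaced by a proper homothety. The non-existence statement concerns actions in the sense of Eq. (\ref{equiv}). It does not cover $d\leq3$, nonlocal or singular Lagrangians, additional propagating fields, additional gauge freedom that cannot be removed algebraically, or action-dependent variational principles such as that of Ref.\cite{BS}.

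\end{document}
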